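# Designing pretty good state transfer in arbitrary networks via one attached chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to equip a given quantum network with pretty good state transfer (PGST) without changing any of its couplings or on-site potentials. Existing designs start from a symmetry or a pair of cospectral sites. We need neither, and only attach a chain to one site $u$. The free end of a suitable chain has PGST to a prescribed site or state if and only if this target lies in the Krylov space of $u$. If that space has dimension $n$, then $n+4$ chain sites suffice, while $n$ can be necessary. We further show that the waiting time need not grow with the accuracy: at one fixed time, a chain of $O(\log\log(1/\eta))$ sites reaches fidelity $1-\eta$. The error cannot be removed in general, since for almost all networks no attached chains give perfect transfer between single sites.

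## I. Introduction

Moving a qubit between distant parts of a device is a basic task of quantum information processing. In *perfect state transfer* (PST), a static Hamiltonian does this with unit fidelity [1]. *Pretty good state transfer* (PGST) asks only that the fidelity come arbitrarily close to one [2]. Between two sites, PGST requires strong cospectrality, meaning that every eigenvector has amplitudes of equal modulus on them. It also requires an arithmetic condition on the eigenvalues [3].

Eisenberg, Kempton and Lippner [4] met both conditions by adding transcendental potentials to graphs with a cospectral pair. Röntgen et al. [5] used isospectral reductions to extract the parity factors $P_\pm$ of the characteristic polynomial, and built a design algorithm on them. That algorithm needs a family of networks with cospectral sites. It searches their parameters by trial and error and is not guaranteed to succeed. Ref. [5] also leaves open which fidelity can be reached within a given time.

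Recent PGST constructions use rooted products of graphs that already support transfer [6, 7]. Asymmetric transfer has been studied in chains whose parameters may all be chosen [8]. For a fixed network, weak coupling gives approximate transfer at the price of long times [7, 9].

The closest work to ours is that of Kay [10], who obtains PST through a fixed network by joining it to a mirror copy and attaching two chains. There the qubit is encoded over many chain sites, or the couplings are controlled in time. The encoding avoids those eigenvectors which the design cannot fix.

In this work we control every eigenvector that takes part in the transfer. No mirror copy, encoding or time dependence is then needed. Our main results are:

- a design algorithm that succeeds for every network and every reachable target, with a chain whose worst-case length is optimal up to four sites (Theorems 1 and 2);
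- arbitrarily high fidelity at a time that does not depend on the error (Theorem 3).

Section II turns the design problem into a moment problem. Section III gives the algorithm, its limits and an example. Section IV treats transfer at a fixed time, and Sec. V concludes. The longer proofs are in the appendices.

## II. Theory: Transfer from the end of an attached chain

Let $\mathbf H$ be a real symmetric matrix, describing a network in its single-excitation sector, and let $u$ be one of its sites. A *chain* is a path of $L$ new sites with real potentials and positive couplings, one end of which is coupled to $u$. We call its free end $a$ and the total Hamiltonian $\tilde{\mathbf H}$. The target $|y\rangle$ is a normalized state of the network, for instance a site $|v\rangle$. It may be complex. The fidelity is

$$F(t)=|\langle y|e^{-i\tilde{\mathbf H}t}|a\rangle|^2,$$

and PGST means $\sup_{t>0}F(t)=1$.

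### A. Reduction to a Jacobi matrix

Let $\mathcal K=\mathrm{span}\{\mathbf H^k|u\rangle:k\ge0\}$, let $n=\dim\mathcal K$, and let $\Pi$ project onto $\mathcal K$. The space spanned by $\mathcal K$ and the chain is invariant under $\tilde{\mathbf H}$. Every chain therefore obeys

$$F(t)\le\|\Pi y\|^2. \tag{1}$$

Assume from now on that $y\in\mathcal K$. The Lanczos procedure, started at $u$, gives an orthonormal basis $f_n=|u\rangle,f_{n-1},\dots,f_1$ of $\mathcal K$. In this basis $\mathbf H$ is a Jacobi matrix $\mathbf J$, that is, tridiagonal with positive off-diagonal entries. Attaching a chain amounts to extending $\mathbf J$ to a Jacobi matrix $\tilde{\mathbf J}$ of order $N=n+L$, whose last site is $a$.

There is a unique polynomial $W\neq0$ of degree less than $n$ with

$$|y\rangle=W(\mathbf J)f_1=W(\tilde{\mathbf J})f_1 .$$

The network will enter only through $W$ and the moments

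$$m_k=\langle f_1|\mathbf J^k|f_1\rangle,\qquad 0\le k\le 2n-1 .$$

For a site target $v\ne u$, these data can be read off from the isospectral reduction $\mathbf R_S(x)$ over $S=\{u,v\}$ used in Ref. [5]. The matrix $(x-\mathbf R_S(x))^{-1}$ is the $S$-block of the resolvent $G(x)=(x-\mathbf H)^{-1}$. The continued fraction of $G_{uu}$ gives $\mathbf J$, and $G_{uv}$ is proportional to $W(x)/\det(x-\mathbf J)$.

### B. Conditions on the spectrum

We use three classical facts [11].

1. Jacobi matrices of order $N$ correspond bijectively to probability measures $\sum_\lambda w_\lambda\delta_\lambda$ with $N$ atoms. The atoms are the eigenvalues, and $w_\lambda=|\langle\lambda|f_1\rangle|^2$.
2. The leading $n\times n$ block equals $\mathbf J$ if and only if $\sum_\lambda w_\lambda\lambda^k=m_k$ for $0\le k\le2n-1$.
3. The first and last components of a normalized real eigenvector have product $\kappa/P'(\lambda)$. Here $P$ is the monic characteristic polynomial and $\kappa$ is the product of the couplings.

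Let $\Lambda$ be a set of $N>n$ real *nodes*, none of which is a zero of $W$. Put

$$P(x)=\prod_{\lambda\in\Lambda}(x-\lambda),\qquad \omega_\lambda=\frac1{|W(\lambda)P'(\lambda)|}. \tag{2}$$

We call $\Lambda$ *admissible* if the normalized weights $w_\lambda=\omega_\lambda/\sum_\mu\omega_\mu$ have the moments $m_0,\dots,m_{2n-1}$.

**Lemma 1.** *If a chain gives PGST from $a$ to $y$, the spectrum of $\tilde{\mathbf J}$ is admissible. Conversely, every admissible $\Lambda$ yields a chain of $N-n$ sites for which*

$$\langle y|e^{-i\tilde{\mathbf H}t}|a\rangle=\sum_{\lambda\in\Lambda}w_\lambda|W(\lambda)|^2\,\sigma_\lambda e^{-i\lambda t},\qquad \sum_{\lambda\in\Lambda} w_\lambda|W(\lambda)|^2=1, \tag{3}$$

*where $\sigma_\lambda$ is the phase factor of $\overline{W(\lambda)}/P'(\lambda)$. If the nodes are linearly independent over $\mathbb Q$, this chain gives PGST.*

*Proof.* For any extension $\tilde{\mathbf J}$ we have

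$$\langle\lambda|y\rangle=W(\lambda)\sqrt{w_\lambda},\qquad \langle\lambda|a\rangle=\frac{\kappa}{\sqrt{w_\lambda}\,P'(\lambda)} .$$

By the Cauchy–Schwarz inequality, PGST forces these numbers to have equal modulus. Hence $W(\lambda)\neq0$ and $w_\lambda=\kappa\,\omega_\lambda$, so the spectrum is admissible by fact 2.

Conversely, facts 1 and 2 turn an admissible set into an extension of $\mathbf J$. The ratio of the two moduli is then independent of $\lambda$. It equals one because both states are normalized, and Eq. (3) follows. For independent nodes, Kronecker's theorem brings all factors $\sigma_\lambda e^{-i\lambda t}$ arbitrarily close to $1$ simultaneously. ∎

For a site target, the nodes with $\sigma_\lambda=\pm1$ are the roots of the factors $P_\pm$ of Refs. [4, 5]. We will choose these roots directly, so no irreducibility or trace test is needed.

## III. Application: Designing the chain

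**Theorem 1.** *A chain attached at $u$ can give PGST from its free end to $y$ if and only if $y\in\mathcal K$. In that case at most $n+4$ sites suffice. If $\mathbf H$ and $y$ have algebraic entries, all parameters of the chain can be chosen algebraic.*

Necessity is Eq. (1). For sufficiency, observe that two close nodes receive weights inversely proportional to their distance. Splitting each level of $\mathbf J$ into a doublet therefore lets us adjust its weight at will. This leads to the following algorithm, which is justified in Appendix A. Pairs of nodes placed around given levels also occur in the "pair pinning" of Ref. [10].

1. **Reducing the network.** Compute $\mathbf J$ and $W$.

2. **Removing common zeros.** If $W$ vanishes at an eigenvalue of $\mathbf J$, append one site with coupling $1$. All but finitely many values of its potential remove the coincidence. In the remaining steps, $\mathbf J$, $n$ and $m_k$ refer to the enlarged matrix.

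3. **Doubling the levels.** Let $\theta_i$ and $\gamma_i$ be the eigenvalues and spectral weights of $\mathbf J$. Choose a real $z$ that is neither a $\theta_i$ nor a zero of $W$, and small $p,\varepsilon>0$. For unknowns $\mu_i,\rho_i$, set $Q(x)=(x-z)\prod_{i=1}^n(x-\mu_i)$ and
$$d_0=\frac1{|W(z)|\,Q'(z)^2},\qquad d_i=\frac1{\rho_i|W(\mu_i)|\,Q'(\mu_i)^2}.$$
Take the $2n+2$ nodes
$$\lambda_0^\pm=z\pm\varepsilon d_0,\qquad \lambda_i^\pm=\mu_i\pm\varepsilon p\,d_i, \tag{4}$$
and solve
$$\varepsilon p\sum_\lambda\omega_\lambda\lambda^k=m_k,\qquad 0\le k\le2n-1. \tag{5}$$
There is exactly one solution near $(\mu,\rho)=(\theta,\gamma)$.

4. **Obtaining PGST.** For almost every such $(z,p,\varepsilon)$, the nodes are linearly independent over $\mathbb Q$.

5. **Reconstructing the chain.** Build the Jacobi matrix of the measure $\sum w_\lambda\delta_\lambda$ [11]. The entries beyond the original block are the chain.

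Step 3 adds $n+2$ sites. If step 2 is used, the total is $1+(n+3)=n+4$ in terms of the original $n$.

### A. Annotations

Applying Theorem 1 to $\Pi y/\|\Pi y\|$ shows that the bound (1) is sharp for every target. With a second port, even the Krylov condition disappears.

**Corollary 1.** *Let $u\ne v$ be sites of a network with $M$ sites. Chains attached at $u$ and $v$ can give PGST between their free ends if and only if $G_{uv}\not\equiv0$. One site at $v$ and at most $M+5$ sites at $u$ suffice.*

The condition holds for any two sites of a connected network with positive couplings. Indeed, $(\mathbf H^d)_{uv}>0$ when $d$ is their distance.

The next theorem shows that neither the length of the chain nor the type of transfer can be substantially improved.

**Theorem 2.**

*(a) For every network, PGST to the target $y=|u\rangle$ requires $L\ge n$.*

*(b) Fix $W$ and take the target proportional to $W(\mathbf J)f_1$. For almost every $\mathbf J$, PGST requires $L\ge n-1$.*

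*(c) Let $u\ne v$ and $G_{uv}\not\equiv0$. Set the potentials of $u$ and $v$ to $E_u$ and $E_v$, and multiply all couplings of $u$ by $s>0$. For almost every $(E_u,E_v,s)$, no chains attached at $u$ and $v$ give PST between their free ends. This holds for all lengths, including zero.*

Corollary 1 and Theorem 2 are proved in Appendix B.

### B. Example

For small networks, admissible sets can be found in closed form. Take the path $1$–$2$–$3$ with unit couplings and potentials $1,0,0$. The diagonals of $\mathbf H$ and $\mathbf H^2$ show that it has no cospectral pair.

Let $u=3$ and $v=2$, so that $W(x)=x-1$. Couple $u$ with strength $1/\sqrt2$ to a site of potential $1/2$. Couple that site with strength $\sqrt2$ to a site $a$ of potential $0$. The three-term recurrence for the determinants gives $\tilde G_{aa}=\tilde G_{vv}$ and

$$\tilde G_{aa}+\tilde G_{av}=\frac{x-1}{(x-2)(x+1)},\qquad \tilde G_{aa}-\tilde G_{av}=\frac{(x-1)(x+\frac12)}{x^3-\frac12x^2-\frac52x+1},$$

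where $\tilde G$ is the resolvent of $\tilde{\mathbf H}$. Thus $a$ and $v$ are strongly cospectral, and the two denominators are $P_+$ and $P_-$.

By Ref. [3], PGST follows if, in every integer relation among the eigenvalues, the coefficients of the roots of $P_-$ have even sum. The cubic has no rational root, so its Galois group contains a 3-cycle. A relation must then give its three roots one common coefficient $l$, and reads $2l_1-l_2+l/2=0$. Hence $l$ is even and PGST occurs. Since $P_+$ is reducible, the test used in Ref. [5] would not accept this design.

## IV. Transfer at a fixed time and storage

Kronecker's theorem says nothing about how long one has to wait. We now show that a few more sites remove the dependence of this time on the accuracy.

**Theorem 3.** *For every $\mathbf H$, $u$ and $y\in\mathcal K$ there are constants $\tau_0$ and $C$ with the following property. For all $\tau\ge\tau_0$ and $0<\eta<1/10$, some chain of at most $C\log\log(1/\eta)$ sites gives PGST from $a$ to $y$ and satisfies*

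$$F(\tau)\ge1-\eta .$$

By Eq. (3), we would like to move every node to a position where it has the right phase at time $\tau$. Such rounding is familiar for freely designed chains [12], but here it destroys the $2n-1$ moment conditions. We repair them with $2n-1$ extra nodes at high energy, which carry very little weight. These are then rounded in turn and repaired by a still higher group. Only the last group remains out of phase, and its weight decays doubly exponentially with the number of groups.

The proof is in Appendix C. A similar successive correction on growing scales was used for series of unit fractions in Ref. [13].

The price is a chain with large energies. If only $F(\tau)\ge1-\eta$ is required, all its parameters are $O(\eta^{-1/(2n)})$. The last step of the proof, which adds PGST, uses larger energies that we do not bound. By Corollary 1 and its proof, Theorem 3 also applies to transfer between two ports.

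The target may be an eigenstate of $\mathbf H$, such as a compact localized state in $\mathcal K$. Switching off the single bond between chain and network at time $\tau$ then stores this state with fidelity at least $1-\eta$.

## V. Brief conclusion

One attached chain, at most four sites longer than the Krylov dimension, gives PGST to any target that the port can reach. The network needs no cospectral sites and is left unchanged. Slightly longer chains reach any accuracy at a fixed time, although PST is impossible for almost all networks.

We have not estimated how $\tau_0$ and $C$ depend on the network, nor how sensitive the designs are to fabrication errors. It also remains open whether the double logarithm in Theorem 3 is optimal.

## Appendix A: Proof of Theorem 1

**Step 2.** Let $\chi_j$ be the characteristic polynomial of the leading $j\times j$ block of $\mathbf J$. Appending a site of potential $E$ gives the polynomial $(x-E)\chi_n-\chi_{n-1}$. Since $\chi_n$ and $\chi_{n-1}$ are coprime, each zero of $W$ excludes at most one $E$. We may therefore assume that $W(\theta_i)\ne0$ for all $i$.

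**Step 3.** Let $M_k$ be the left-hand side of Eq. (5). In each $\omega_\lambda$, the distance from $\lambda$ to its partner is $2\varepsilon d_0$ or $2\varepsilon p\,d_i$, and this small factor cancels against the prefactor $\varepsilon p$. All other factors stay away from zero. Hence $M_k$ extends to a real-analytic function near $(\mu,\rho,p,\varepsilon)=(\theta,\gamma,0,0)$. It is even in $\varepsilon$, and

$$M_k\big|_{\varepsilon=0}=\sum_{i=1}^n\rho_i\mu_i^k+p\,z^k. \tag{A1}$$

At the base point we have $M_k=m_k$. The Jacobian with respect to $(\mu,\rho)$ has the columns $(\gamma_ik\theta_i^{k-1})_k$ and $(\theta_i^k)_k$. It is invertible, because a nonzero polynomial of degree less than $2n$ cannot have $n$ double zeros.

The implicit function theorem gives analytic solutions $\mu_i,\rho_i$ on a box of parameters $(z,p,\varepsilon)$. By uniqueness they are even in $\varepsilon$. For small $p,\varepsilon>0$ the nodes (4) are distinct and admissible.

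**Step 4.** Suppose that $\sum_{i=0}^n(l_i^+\lambda_i^++l_i^-\lambda_i^-)$ vanishes identically. Put $s_i=l_i^++l_i^-$ and $r_i=l_i^+-l_i^-$. The parts even and odd in $\varepsilon$ vanish separately. At $\varepsilon=0$ this gives

$$s_0z+\sum_{i\ge1}s_i\mu_i=0,\qquad r_0d_0+p\sum_{i\ge1}r_id_i=0. \tag{A2}$$

At $p=0$ we have $\mu=\theta$ and $\rho=\gamma$ for all $z$, so $s_0=r_0=0$. Dividing the second identity by $p$ and letting $p\to0$ yields

$$\sum_{i\ge1}\frac{r_i}{\gamma_i|W(\theta_i)|\,\chi_n'(\theta_i)^2\,(z-\theta_i)^2}=0 .$$

The poles are distinct, so all $r_i$ vanish.

By Eqs. (5) and (A1), the sum $\sum_j\rho_j\varphi(\mu_j)+p\varphi(z)$ is independent of $p$ for every polynomial $\varphi$ of degree less than $2n$. Take $\varphi(x)=\chi_n(x)^2/(x-\theta_i)$ and differentiate at $p=0$ to get

$$\partial_p\mu_i=-\frac{\chi_n(z)^2}{\gamma_i\,\chi_n'(\theta_i)^2\,(z-\theta_i)} .$$

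These functions of $z$ are linearly independent, so the first identity in (A2) forces all $s_i$ to vanish.

Thus every nontrivial integer combination of the nodes is a nonzero analytic function of $(z,p,\varepsilon)$. It vanishes only on a null set. There are countably many combinations, and Lemma 1 gives PGST outside the union of these sets.

**Algebraic parameters.** If $\mathbf H$ and $y$ are algebraic, so are $\mathbf J$ and $W$, provided that $E$ is chosen rational. Equations (5) are then algebraic with invertible Jacobian. The node functions therefore generate a finite extension of $K(z,p,\varepsilon)$ for some number field $K$.

Let $T_j$ be the matrix of multiplication by the $j$-th node in a basis of this extension. Let $b\in K[z,p,\varepsilon]$ be a common denominator of all entries. For an integer vector $l\ne0$, the determinant $\det(b\sum_jl_jT_j)$ is a nonzero polynomial over $K$. Its degree is at most some $\Delta$ independent of $l$. By the Cayley–Hamilton theorem, it vanishes wherever $\sum_jl_j\lambda_j=0$.

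Choose real algebraic $z,p,\varepsilon$ successively, each of degree greater than $\Delta$ over the field generated by $K$ and the previous choices. Such numbers are dense, as one sees by adding rationals to $2^{1/\ell}$ for a large prime $\ell$. None of the determinants vanishes at this point, so the nodes are algebraic and independent over $\mathbb Q$. Step 5 uses only field operations and square roots. ∎

## Appendix B: Proofs of Corollary 1 and Theorem 2

For chains at $u$ and $v$ with free ends $a$ and $a'$, the cofactor formula gives

$$\tilde G_{aa'}(x)=c\,\frac{W_0(x)}{\det(x-\tilde{\mathbf H})}. \tag{B1}$$

Here $W_0$ is the $(u,v)$ entry of the adjugate of $x-\mathbf H$, and $c$ is the product of the added couplings.

**Corollary 1.** If $G_{uv}\equiv0$, Eq. (B1) rules out any transfer. Otherwise, attach to $v$ a site $v'$ with coupling $1$ and potential $E$.

Suppose that $|v'\rangle$ is not in the Krylov space of $u$ in the enlarged network. Then some eigenvector $\psi$, with eigenvalue $\lambda$, has $\psi_u=0$ and $\psi_{v'}=1$. Its restriction to the old sites satisfies $(\lambda-\mathbf H)\psi=|v\rangle$, and $E=\lambda-\psi_v$.

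It follows that $\lambda$ is an eigenvalue of $\mathbf H$ or a zero of $G_{uv}$, which leaves finitely many values. Each of them determines $\psi_v$, because $|v\rangle$ is orthogonal to $\ker(\lambda-\mathbf H)$. So only finitely many $E$ are excluded. For any other $E$, apply Theorem 1 with $y=|v'\rangle$ and $n\le M+1$. ∎

**Theorem 2(a).** Equal moduli of the eigenvector components imply that deleting $a$ or $u$ from $\tilde{\mathbf J}$ gives the same characteristic polynomial. Deleting $u$ gives a multiple of $\chi_{n-1}$. Deleting $a$ gives a polynomial congruent to $\chi_nq$ modulo $\chi_{n-1}$, where $q$ is the characteristic polynomial of the chain without $a$. Hence $\chi_{n-1}$ divides $q$, and $L-1\ge n-1$.

**Theorem 2(b).** The moments $m_1,\dots,m_{2n-1}$ are smooth coordinates on the set of Jacobi matrices of order $n$. By Lemma 1, they are smooth functions of the $N$ nodes. For $N<2n-1$ the image is a null set.

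**Theorem 2(c).** Changing $(E_u,E_v,s)$ only multiplies $W_0$ by $s$. Suppose that PST occurs with chains of lengths $L$ and $L'$. Then $a$ and $a'$ have the same spectral measure $\sum\nu_\lambda\delta_\lambda$, its atoms lie in a progression $\alpha+\beta\mathbb Z$, and

$$\tilde G_{aa'}(x)=\sum_\lambda\frac{\pm\nu_\lambda}{x-\lambda}.$$

By Eq. (B1), $\nu_\lambda$ is proportional to $|W_1(\lambda)/P'(\lambda)|$. Here $P$ has the atoms as its roots, and $W_1$ is one of the finitely many monic divisors of $W_0$. Once $W_1$ and the integers labelling the atoms are fixed, the measure is a smooth function of $(\alpha,\beta)$ on an open subset of $\mathbb R^2$.

Now run the Lanczos procedure from $a$. Its $(L+1)$-th diagonal coefficient is $E_u$. Its $(L+1)$-th off-diagonal coefficient is $s$ times the norm of the original couplings of $u$. Started from $a'$, its $(L'+1)$-th diagonal coefficient is $E_v$. All three numbers are smooth functions of the measure.

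So $(E_u,E_v,s)$ lies in a countable union of smooth images of open subsets of $\mathbb R^2$. This is a null set in $\mathbb R^3$. ∎

## Appendix C: Proof of Theorem 3

Put $D=2n-1$ and $g(x)=(x-m_1,\dots,x^D-m_D)^T$. Admissibility means $\sum\omega_\lambda g(\lambda)=0$. For an admissible set of more than $D$ nodes, the matrix

$$\Big(\sum_\lambda\omega_\lambda\,g_k(\lambda)\lambda^r\Big)_{k,r=1}^D \tag{C1}$$

equals the Gram matrix $\big(\sum\omega_\lambda g_k(\lambda)g_r(\lambda)\big)$ and is therefore invertible.

### 1. Main nodes and high-energy groups

Extend $\mathbf J$ to order $2n$ in such a way that $W$ has no zero on its spectrum, and apply Appendix A. This gives an admissible set of $N_0=4n+2=2D+4$ *main nodes*. Because the Jacobian in step 3 is invertible, the derivative of $\sum\omega_\lambda g(\lambda)$ with respect to these nodes has rank $D$.

Fix a small closed ball $U\subset\mathbb R^{N_0}$ around this set. On $U$ the nodes stay distinct and avoid the zeros of $W$. Both (C1) and a fixed $D\times D$ submatrix of the derivative stay invertible there.

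For a set $\Gamma$ of positive numbers, write $p_r(\Gamma)=\sum_{f\in\Gamma}f^{-r}$. Let $\xi^0=(1,\dots,D)$. The map $\xi\mapsto(p_1(\xi),\dots,p_D(\xi))$ has a Vandermonde Jacobian. It thus has a Lipschitz inverse on the image of a closed ball $\mathcal B$ around $\xi^0$, of radius $\varrho\le1/4$.

For large $R_1$, put $R_{j+1}=R_j^{1+1/(2D)}$. We consider sets

$$\Lambda=\Lambda_0\cup\Gamma_1\cup\dots\cup\Gamma_s,\qquad \Lambda_0\in U,\quad \Gamma_j\in R_j\mathcal B .$$

All $O$-constants below are independent of $s$, $R_1$ and $\tau$. The symbol $o(1)$ refers to $R_1\to\infty$, uniformly in $s$.

Multiply all weights by the product of the high-energy nodes. This replaces $P$ in Eq. (2) by

$$\prod_{\lambda\in\Lambda_0}(x-\lambda)\prod_{f\notin\Lambda_0}(1-x/f).$$

Call the new weights $\hat\omega_\lambda$, and put $Z=\sum\hat\omega_\lambda g(\lambda)$. Admissibility is now $Z=0$.

Since $\sum1/f=o(1)$, the main weights are $1+o(1)$ times those of $\Lambda_0$ alone. For $f\in\Gamma_j$, the product $\prod_{f'\ne f}|1-f/f'|$ over the other high-energy nodes is bounded below. Hence

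$$\hat\omega_f=O(R_j^{1-N_0})=O(R_j^{-2D-3}),\qquad \hat\omega_f|g(f)|=O(R_j^{-D-3}). \tag{C2}$$

As a function of $\Lambda_0\in U$, the vector $Z$ therefore differs from its value without high-energy nodes by $o(1)$ in the $C^1$ norm.

Call the $j$-th smallest node *in phase* if $(-1)^j\,\overline{W(\lambda)}e^{-i\lambda\tau}>0$. Adding larger nodes does not affect this property. All nodes in phase contribute to Eq. (3) with the same phase at $t=\tau$.

Suppose that $\tau\ge4\pi$, and that $\tau\ge2|W'/W|$ on the ranges of the nodes. Then $\tau x+\arg W(x)$ increases at rate at least $\tau/2$. Each node can thus be put in phase by moving it by at most $4\pi/\tau\le1$.

### 2. Successive rounding

Say that $\Lambda$ is at *stage $s$* if

- $\Lambda_0,\Gamma_1,\dots,\Gamma_{s-1}$ are in phase,
- $\Gamma_s/R_s$ lies within $\varrho/2$ of $\xi^0$, and
- $|Z|\le R_s^{-D-1}$.

**Claim.** *For sufficiently large $R_1$, every set at stage $s$ yields a set at stage $s+1$ with $Z=0$.*

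Write $R=R_s$ and $R'=R_{s+1}$. First we make room for a new group. Choose $\Gamma'\in R\mathcal B$ with

$$p_r(\Gamma')=p_r(\Gamma_s)-p_r(R'\xi^0),\qquad 1\le r\le D .$$

This is possible, with $\Gamma'/R=\Gamma_s/R+o(1)$, because $R/R'=o(1)$. Move the nodes of $\Gamma'$ into phase and call the result $\Gamma_s^*$. The move changes $p_r$ by $O(R^{-r-1})$.

Let $A$ be a constant to be fixed below. For $q\in\mathbb R^D$ with $|q|\le AR^{-D-1}$, define $\Gamma_{s+1}(q)\in R'\mathcal B$ by

$$p_r(\Gamma_s^*)+p_r(\Gamma_{s+1})-p_r(\Gamma_s)=q_r,\qquad 1\le r\le D. \tag{C3}$$

After rescaling by $R'$, the required power sums differ from those of $\xi^0$ by $O\big((A+1)R'^{\,r}R^{-r-1}\big)=O\big((A+1)R^{-1/2}\big)$. So $\Gamma_{s+1}$ exists, depends continuously on $q$, and satisfies $\Gamma_{s+1}/R'=\xi^0+o(1)$.

Replace $\Gamma_s$ by $\Gamma_s^*\cup\Gamma_{s+1}(q)$. The weight of each earlier node $\lambda$ is multiplied by $e^{h(\lambda)}$. Expanding $-\log(1-\lambda/f)$ and using Eq. (C3), we find

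$$h(\lambda)=\sum_{r=1}^D\frac{q_r\lambda^r}{r}+O\big(|\lambda/R|^{D+1}\big),$$

with a constant independent of $A$. The change in $Z$ has three parts.

- The main nodes contribute $\mathbf Bq+O(R^{-D-1})+O\big((A+1)^2R^{-2D-2}\big)$, where $B_{kr}=\sum_{\Lambda_0}\hat\omega_\lambda g_k(\lambda)\lambda^r/r$. By the choice of $U$, $\|\mathbf B^{-1}\|$ is at most some constant $C_1$.
- For $f\in\Gamma_j$ with $j<s$, we have $h(f)=O\big((A+1)(R_j/R)^{D+1}\big)$. By Eq. (C2), these groups contribute $O\big((A+1)R^{-D-1}\sum_jR_j^{-2}\big)$.
- The groups $\Gamma_s$, $\Gamma_s^*$ and $\Gamma_{s+1}$ contribute $O(R^{-D-3})$, again by Eq. (C2).

Including the old value of $Z$, the new value is $\mathbf Bq+e(q)$. Here $e$ is continuous, and

$$|e(q)|\le(C_2+o(1))R^{-D-1}$$

with $C_2$ independent of $A$. Set $A=C_1(C_2+1)$, and then take $R_1$ large. The map $q\mapsto-\mathbf B^{-1}e(q)$ sends the ball $|q|\le AR^{-D-1}$ into itself. By Brouwer's theorem it has a fixed point, at which $Z=0$. This proves the claim.

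To start the induction, put $\Gamma_1=R_1\xi^0$. By the rank condition and the $C^1$ estimate, for large $R_1$ some $\Lambda_0$ in the interior of $U$ gives $Z=0$. Fix such an $R_1$, large enough also for the claim. If $\tau$ exceeds a suitable $\tau_0$, moving $\Lambda_0$ into phase keeps it in $U$ and leaves $|Z|\le R_1^{-D-1}$. This is stage 1.

### 3. The fidelity

For each $s\ge2$ we now have an admissible set of $N_0+sD$ nodes in which only $\Gamma_s$ can be out of phase. On this group $|W|^2=O(R_s^{D-1})$, and the total weight $\sum\hat\omega_\lambda$ is bounded below. Equations (3) and (C2) give

$$1-F(\tau)\le4\sum_{f\in\Gamma_s}w_f|W(f)|^2=O(R_s^{-D-4}).$$

Since $\log R_s=(1+\frac1{2D})^{s-1}\log R_1$, this bound is below $\eta/2$ for some $s=O(\log\log(1/\eta))$. For the least such $s$ we have $R_s=O(\eta^{-1/(2n)})$. The entries of $\tilde{\mathbf J}$ are bounded by its spectral radius, which is $O(R_s)$.

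### 4. Adding PGST

Fix the set $\Lambda$ just constructed. By the $C^1$ estimate, there are $D$ main nodes $X$ for which $\partial Z/\partial X$ is invertible. Call the other nodes $Y$. Add $D$ further nodes $\xi_i/\delta$, with $\xi$ near $\xi^0$ and $\delta>0$ small. Then

$$Z=\sum_{\lambda\in X\cup Y}\hat\omega_\lambda\,g(\lambda)\prod_{i=1}^D\Big(1-\frac{\delta\lambda}{\xi_i}\Big)^{-1}+\delta^{D+1}\Phi ,$$

where $\hat\omega_\lambda$ are the weights before the addition. The last term comes from the new nodes. The function $\Phi$ is analytic at $\delta=0$, by the same count of powers as in Eq. (C2).

The implicit function theorem solves $Z=0$ by an analytic function $X(Y,\xi,\delta)$. Differentiating the formula for $Z$ gives

$$\frac{\partial Z}{\partial\xi}=-\mathbf B'\,\mathrm{diag}(\delta,\dots,\delta^D)\,\big(\mathbf V+O(\delta)\big).$$

Here $V_{ri}=\xi_i^{-r-1}$, and $\mathbf B'$ is close to a positive multiple of the invertible matrix (C1) of $\Lambda$. Hence $\partial Z/\partial\xi$, and with it $\partial X/\partial\xi$, is invertible for small $\delta>0$.

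Suppose that $l_X\cdot X+l_Y\cdot Y+l_\xi\cdot\xi/\delta$ vanishes identically. Letting $\delta\to0$ gives $l_\xi=0$. Differentiating in $\xi$ then gives $l_X=0$, and so $l_Y=0$. As in Appendix A, the nodes are therefore independent over $\mathbb Q$ for almost all $(Y,\xi,\delta)$, and Lemma 1 gives PGST.

Finally, let $\delta\to0$ while $Y$ tends to its original value. The terms of Eq. (3) belonging to the old nodes converge to their previous values, up to a common sign. Their moduli sum to one in the limit, so the new terms tend to zero. We can thus keep $F(\tau)\ge1-\eta$. The chain has $N_0+(s+1)D-n=O(\log\log(1/\eta))$ sites. ∎
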